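# A short proof of Laurent positivity for the non-commutative $A_1$ $T$-system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco proved that the solutions of the non-commutative $A_1$ $T$-system are Laurent polynomials with non-negative integer coefficients in the data on an initial path. We deduce this directly from the defining relations, using a two-line identity and an inequality that persists along the initial path. The proof needs no matrices, mutations or expansion formula.

## 1. The theorem

Let $R$ be a unital ring with an involutive anti-automorphism $*$, written $\bullet$ in [DF]. A *solution of the non-commutative $A_1$ $T$-system* is a family of units $T_{j,k}\in R$, indexed by the points of $\mathbb Z^2$ with $j+k$ even, such that whenever $j+k$ is odd,

$$T_{j,k+1}T_{j,k-1}^*=1+T_{j-1,k}T_{j+1,k}^*,\tag{1}$$

$$T_{j,k-1}^{-1}T_{j+1,k}=T_{j+1,k}^*(T_{j,k-1}^*)^{-1},\tag{2}$$

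$$T_{j-1,k}T_{j,k-1}^{-1}=(T_{j,k-1}^*)^{-1}T_{j-1,k}^*.\tag{3}$$

This is [DF, Definition 2.1]. In particular, $R$ may be the ring generated by formal invertible variables subject to these relations.

An *initial path* is a sequence of points $(i,m_i)$, $i\in\mathbb Z$, with $i+m_i$ even and $|m_{i+1}-m_i|=1$. The *initial data* are $t_i=T_{i,m_i}$ and $t_i^*$.

Let $P\subseteq R$ be the set of finite sums, including $0$, of products of the elements $t_i^{\pm1}$ and $(t_i^*)^{\pm1}$. These are the non-commutative Laurent polynomials in the initial data with non-negative integer coefficients. The set $P$ is closed under addition, multiplication and $*$.

**Theorem** (Di Francesco [DF, Theorem 2.5]). *For any solution and any initial path, $T_{j,k}$ and $T_{j,k}^*$ lie in $P$ at every point $(j,k)$ whose two diagonals meet the path.*

The diagonals of a point are the lines of slope $\pm1$ through it. If neither end of the path is eventually straight, the theorem applies at every point. This includes all paths obtained from the flat path $m_i=i \bmod 2$ by finitely many mutations.

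For the remaining paths, the condition on diagonals is implicit in [DF]: it says that the projections in Definition 4.4 there exist. Section 4.2 shows that where it fails, the initial data do not determine $T_{j,k}$. So the statement above is the theorem at full strength.

## 2. Previous proofs and what is new

**Previous proofs.** The simplest earlier proof I know is the original one [DF]. It attaches $2\times2$ matrices $U$ and $V$ to the steps of the path and then has four parts:

1. It proves a flatness identity $VU=UV$, which requires both a forward and a backward form of the recurrence (Lemmas 4.2 and 4.3).
2. It evaluates the product of the matrices along an extremal path through $(j,k)$.
3. It transports this product to the initial path by a sequence of mutations (Theorem 4.6).
4. It treats the points below the path by a reflection (Lemma 2.2).

Matrix products were used earlier in the commutative case by Assem, Reutenauer and Smith [ARS], and in the quantum case by Di Francesco and Kedem [DFK].

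Berenstein and Retakh [BR] prove positivity for a version of the system with coefficients, as an application of their expansion formula for non-commutative polygons and surfaces. Cuntz, Holm and Jørgensen derive all the polygon relations from local ones [CHJ1] and generalize the expansion formula [CHJ2]. These results are more general, but they work with triangulations, non-local exchange relations and sums over $T$-paths.

**What is new.** The contribution is the proof, specifically Step 2 below. We treat membership in $P$ as an inequality and check that one inequality survives each step along the given path. This replaces all four parts listed above. No formula has to be found in advance, the path is never changed, and relation (3) is never used.

**Credit for the ingredients.** The identity in Step 1 is essentially the computation by which Di Francesco obtains a conserved quantity [DF, Theorem 2.3], which he does not use in his proof of positivity. In the language of [BR], it is an instance of the additivity of non-commutative angles. We prove it from scratch.

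Step 2 is modelled on the fact that a convex sequence which starts increasing keeps increasing. The same kind of growth argument proves the classical Śleszyński–Pringsheim theorem on continued fractions. A related commutative positivity statement for three-term recurrences is due to Dupont [Du, Lemma 3.3], who proves it with cluster characters and a Taylor expansion.

## 3. Proof of the theorem

Put $x_{a,b}=T_{b-a,\,b+a}$ for $a,b\in\mathbb Z$. The diagonals become *rows* ($a$ fixed) and *columns* ($b$ fixed). Relations (1) and (2) become

$$x_{a+1,b+1}x_{a,b}^*-x_{a+1,b}x_{a,b+1}^*=1,\tag{4}$$

$$x_{a,b+1}x_{a,b}^*=x_{a,b}x_{a,b+1}^*=:g_{a,b}.\tag{5}$$

### Step 1. An identity

Let $A_{a,b}=x_{a+1,b}x_{a,b}^{-1}$ and $B_{a,b}=x_{a-1,b}x_{a,b}^{-1}$. The two expressions for $g_{a,b}$ give

$$
\begin{aligned}
(A_{a,b+1}-A_{a,b})\,g_{a,b}&=x_{a+1,b+1}x_{a,b}^*-x_{a+1,b}x_{a,b+1}^*=1,\\
(B_{a,b}-B_{a,b+1})\,g_{a,b}&=x_{a-1,b}x_{a,b+1}^*-x_{a-1,b+1}x_{a,b}^*=1.
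\end{aligned}
$$

The first line uses (4), and the second uses the image under $*$ of (4) at $(a-1,b)$. Hence

$$A_{a,b+1}-A_{a,b}=g_{a,b}^{-1}=B_{a,b}-B_{a,b+1}.\tag{6}$$

### Step 2. An inequality

Write $u\ge v$ if $u-v\in P$. This relation is transitive, and it is preserved by multiplication on either side by an element of $P$.

Fix a column $c$ containing a vertex $o$ of the path, and put $y_a=x_{a,c}$. We must show that $y_a\ge0$ for every row $a$ that meets the path.

By (6), the sum $A_{a,b}+B_{a,b}$ does not depend on $b$. Evaluating it at $b=c$ shows that $(A_{a,b}+B_{a,b})y_a=y_{a+1}+y_{a-1}$. So at any point $(a,b)$ the following two inequalities are equivalent:

$$\text{(i)}\quad y_{a+1}\ge A_{a,b}\,y_a,\qquad\qquad\text{(ii)}\quad B_{a,b}\,y_a\ge y_{a-1}.$$

Walk along the path from $o$ in the direction of decreasing $j=b-a$. We claim that *at every vertex $(a,b)$ reached, $y_a\ge0$ and (i), (ii) hold.* At $o$, the element $y_a$ is one of the $t_i$, and (i) is an equality. There are two kinds of step.

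- **From $(a,b)$ to $(a,b-1)$.** Both points are on the path, so $g_{a,b-1}^{-1}\in P$. By (i) and (6), $y_{a+1}\ge A_{a,b}y_a\ge A_{a,b-1}y_a$. This is (i) at the new vertex.
- **From $(a,b)$ to $(a+1,b)$.** Both points are on the path, so $A_{a,b}$ and its inverse $B_{a+1,b}$ lie in $P$. Thus (i) gives $y_{a+1}\ge0$. Multiplying (i) on the left by $B_{a+1,b}$ gives $B_{a+1,b}y_{a+1}\ge y_a$. This is (ii) at the new vertex.

This proves the claim.

Walking from $o$ in the other direction, exchange the roles of $A$ and $B$. The claim is now that $y_a\ge0$ and $y_{a-1}\ge B_{a,b}y_a$, the latter being equivalent to $A_{a,b}y_a\ge y_{a+1}$. It holds at $o$. A step to $(a,b+1)$ preserves it, because $B_{a,b}\ge B_{a,b+1}$ by (6). For a step to $(a-1,b)$, both $B_{a,b}$ and its inverse $A_{a-1,b}$ lie in $P$, so $y_{a-1}\ge0$ and $A_{a-1,b}y_{a-1}\ge y_a$, as required.

The two walks cover the path. Therefore $x_{a,c}\in P$, and so also $x_{a,c}^*\in P$, whenever row $a$ and column $c$ meet the path. ∎

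## 4. Two complements

Neither of these is needed for the proof.

### 4.1. The explicit formula

Di Francesco's matrix formula can be recovered by recording the difference between the two sides of our inequality.

Let $j_0\le j_1$. Suppose that the path vertex with index $j_0$ lies in the row of $(j,k)$, and that the vertex $o$ with index $j_1$ lies in its column. At the vertex $(a,b)$ with index $i\le j_1$, put

$$Y_i=y_a,\qquad D_i=y_{a+1}-A_{a,b}y_a=B_{a,b}y_a-y_{a-1}.$$

Then $(Y_{j_1},D_{j_1})=(t_{j_1},0)$ and $Y_{j_0}=T_{j,k}$. The two cases of Step 2, written as equalities, are

$$
\begin{array}{lll}
Y_i=Y_{i+1}, & D_i=D_{i+1}+(t_{i+1}t_i^*)^{-1}Y_{i+1} & \text{if } m_{i+1}=m_i+1,\\[1mm]
Y_i=t_it_{i+1}^{-1}Y_{i+1}+D_{i+1},\quad & D_i=t_{i+1}t_i^{-1}D_{i+1} & \text{if } m_{i+1}=m_i-1.
\end{array}
$$

In the second case, (3) gives $t_i^*D_i=t_{i+1}^*D_{i+1}$. So the column vectors $w_i$ with entries $Y_i$ and $t_i^*D_i$ satisfy $w_i=M_iw_{i+1}$, where in the two cases respectively

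$$
M_i=\begin{pmatrix}1&0\\ t_{i+1}^{-1}&t_i^*(t_{i+1}^*)^{-1}\end{pmatrix},
\qquad
M_i=\begin{pmatrix}t_it_{i+1}^{-1}&(t_{i+1}^*)^{-1}\\ 0&1\end{pmatrix}.
$$

These are the matrices $U(t_i,t_{i+1})$ and $V(t_i,t_{i+1})$ of [DF]. We obtain

$$T_{j,k}=(M_{j_0}\cdots M_{j_1-1})_{1,1}\,t_{j_1}.$$

This is [DF, Theorem 4.6], derived here without the flatness identity.

### 4.2. The condition on diagonals is necessary

Suppose the row of a point $p$ misses the path. The rows that meet the path form an interval. So there is a row $r$ such that the path lies weakly on one side of it and $p$ lies strictly on the other.

Take $R=\mathbb R$ with $*$ the identity. For irrational numbers $\theta$ and $\theta'$, set

$$
x_{a,b}=\begin{cases}1+(a-r)(b+\theta)&\text{if } a\le r,\\ 1+(a-r)(b+\theta')&\text{if } a\ge r.\end{cases}
$$

Every entry is either $1$ or irrational, hence a unit. Relations (2) and (3) hold by commutativity. Relation (4), and hence (1), follows from the identity

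$$\bigl(1+(s+1)(u+1)\bigr)(1+su)-\bigl(1+(s+1)u\bigr)\bigl(1+s(u+1)\bigr)=1.$$

The initial data involve at most one of $\theta,\theta'$, and the entry at $p$ is a non-constant affine function of the other. So the initial data do not determine that entry. Since $P$ is countable, the entry can also be chosen outside $P$.

If the column of $p$ misses the path, exchange rows and columns in this example.

## References

Statement numbers refer to the arXiv versions.

[ARS] I. Assem, C. Reutenauer and D. Smith, *Friezes*, Adv. Math. 225 (2010), 3134–3165. arXiv:0906.2026.

[BR] A. Berenstein and V. Retakh, *Noncommutative marked surfaces*, Adv. Math. 328 (2018), 1010–1087. arXiv:1510.02628.

[CHJ1] M. Cuntz, T. Holm and P. Jørgensen, *Noncommutative frieze patterns with coefficients*. arXiv:2403.09156.

[CHJ2] M. Cuntz, T. Holm and P. Jørgensen, *Non-commutative friezes and their determinants, the non-commutative Laurent phenomenon for weak friezes, and frieze gluing*. arXiv:2410.13507.

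[DF] P. Di Francesco, *The non-commutative $A_1$ $T$-system and its positive Laurent property*, Comm. Math. Phys. 335 (2015), 935–953. arXiv:1402.2851.

[DFK] P. Di Francesco and R. Kedem, *The solution of the quantum $A_1$ $T$-system for arbitrary boundary*. arXiv:1102.5552.

[Du] G. Dupont, *Positivity for regular cluster characters in acyclic cluster algebras*. arXiv:0911.0714.
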